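\documentclass[11pt,reqno,a4paper]{article}

\usepackage[english]{babel}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{palatino}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\HH}{\overline{\mathrm{H}}}

\begin{document}

\title{A short proof of the existence of a lens--shaped shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a single application of Schauder's fixed point theorem, we give a short proof of the
theorem of Baldi, Haus and Mantegazza that a symmetric lens of three surfaces, with angles
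of $120$ degrees along their common circle, can shrink homothetically by mean curvature.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this note is to simplify the construction of a basic example in the mean
curvature flow of clusters of surfaces in $\R^3$. In this flow, which models the motion of
interfaces under surface tension, the sheets of the cluster are joined three at a time along
curves, where they form angles of $120$ degrees. We refer to~\cite{freire-triple,degako,schulzewhite}
for short time existence and regularity results, and to~\cite{freire-angle} for the closely
related motion of a graph having a constant contact angle with a plane.

Since Huisken's work~\cite{huisken}, singularities of the mean curvature flow have been studied
through the {\em shrinkers}, the solutions that contract by homothety. They are characterized by
\begin{equation}\label{shrinker}
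\HH+X^\perp=0,
\end{equation}
where $\HH$ is the mean curvature vector and $X^\perp$ is the normal part of the position
vector $X$. The natural candidate to describe a bubble that disappears on an interface is a
{\em lens}: two caps, mirror images of each other in a horizontal plane, which are attached
along a circle to the part of the plane outside that circle (Figure~\ref{fig:lens}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (2,0) arc (30:150:2.309);
\draw[thick] (2,0) arc (-30:-150:2.309);
\draw[thick] (-4.5,0)--(-2,0) (2,0)--(4.5,0);
\draw[dashed,gray] (0,-1.7)--(0,1.7) (-2,0)--(2,0);
\draw (2.35,0) arc (0:124:0.35);
\node at (2.7,0.55) {\small $120^\circ$};
\end{tikzpicture}
\caption{Section of a lens through its axis of rotation.}
\label{fig:lens}
\end{figure}

For networks of curves in the plane, a self--shrinking lens was found by Schn\"urer et
al.~\cite{lens}. For surfaces, the result is due to Baldi, Haus and
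Mantegazza~\cite[Theorem~1.1]{BHM}, who use a shooting method. They solve a singular Cauchy
problem for the profile curve leaving the axis at height $a$, analyze the limit $a\to0$ in a
space of power series, and prove a transversality estimate which ensures that the curve
reaches the plane, at an angle depending continuously on $a$. The same curves had been studied
by Drugan~\cite{drugan} and Drugan--Kleene~\cite{drugankleene} in order to construct immersed
shrinkers. Their results offer another way to run the shooting argument, but they too rest
on a power series construction at the axis, on estimates for small $a$ and on a global study
of the curves. The proof below needs none of these steps.

The statement to be proved is the following.

\begin{theorem}[Baldi--Haus--Mantegazza]\label{thm:main}
There is a cluster of three smooth embedded surfaces in $\R^3$, each satisfying~\eqref{shrinker},
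which consists of the exterior of a circle in the plane $\{z=0\}$, of a disk bounded by that
circle and otherwise contained in $\{z>0\}$, and of the reflection of this disk in the plane.
The cluster is invariant under the rotations about the $z$--axis, and its three angles along
the circle are equal to $120$ degrees.
\end{theorem}

We now translate the problem into an ODE. We normalize the radius of the circle to be $1$,
and we consider the graph $\Sigma=\{(p,f(|p|)) : p\in\R^2,\ |p|\leq1\}$ of an even function
$f\in C^\infty([-1,1])$. This surface is smooth also at $p=0$, because a smooth even function
of $x$ is a smooth function of $x^2$ (see~\cite{whitney}). With $x=|p|$, we set
\begin{equation}\label{wh}
w=-\frac{f'}{\sqrt{1+f'^2}}\,,\qquad h=xw+f\sqrt{1-w^2}.
\end{equation}
Then $w$ is the sine of the inclination of the profile, the upward unit normal of $\Sigma$ is
$N=\big(w\,p/x,\sqrt{1-w^2}\,\big)$, and $h=X\cdot N$ is the {\em support function}. Moreover,
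$\HH=-(\operatorname{div}N)N=-(w'+w/x)N$. A dilation by a factor $R$ divides $\HH$ by $R$ and
multiplies $X^\perp$ by $R$. Therefore, for $\lambda>0$, the surface $\sqrt\lambda\,\Sigma$
satisfies~\eqref{shrinker} if and only if
\begin{equation}\label{ode}
w'+\frac{w}{x}=\lambda h\qquad\text{on }(0,1],
\end{equation}
the point on the axis being covered by continuity. It is thus enough to solve a nonlinear
eigenvalue problem on a fixed interval.

\begin{proposition}\label{prop:main}
For every $\alpha\in(0,\pi/2)$ there exist $\lambda>0$ and an even function
$f\in C^\infty([-1,1])$ that satisfy~\eqref{wh}--\eqref{ode} and
\[
f(1)=0,\qquad f'(1)=-\tan\alpha,\qquad f''<0\ \text{ on }[-1,1].
\]
\end{proposition}

To deduce Theorem~\ref{thm:main}, take $\alpha=\pi/3$. By strict concavity $f>0$ on $(-1,1)$,
so $\sqrt\lambda\,\Sigma$ is an embedded disk which lies in $\{z>0\}$ except for its boundary,
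the circle of radius $\sqrt\lambda$ in $\{z=0\}$. This disk and its reflection
satisfy~\eqref{shrinker}, and so does the exterior of the circle in the plane, where
$\HH=X^\perp=0$. At a point of the circle with outward radial unit vector $e$, the unit
conormals pointing into the three surfaces are $e$ and $-\frac12e\pm\frac{\sqrt3}{2}e_3$, and
any two of them form an angle of $120$ degrees. We note that the arclength parametrization of
$\sqrt\lambda\,(x,f(x))$, $x\in[0,1]$, is a curve with all the properties listed
in~\cite[Proposition~1.3]{BHM}, and that our lens is in addition convex.

\medskip

\emph{Strategy of the proof.}
We take $w$ as the unknown. Given $w$, we compute the support function $h$ of the
corresponding cap, and we solve the linear equation $\tilde w'+\tilde w/x=\lambda h$ with
$\tilde w(0)=0$, choosing $\lambda$ so that $\tilde w(1)=\sin\alpha$. The map
$w\mapsto\tilde w$ is explicit, and its fixed points have the right contact angle by
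construction. An invariant set is found by comparing with spherical caps, for which $w$ is
linear. Indeed, if $w$ is nondecreasing and $w\leq x\sin\alpha$, then $h$ is nondecreasing;
and if $h$ is nondecreasing, then so is $\tilde w/x$, which gives back
$\tilde w\leq x\sin\alpha$. We prove these monotonicity properties in Section~\ref{sec:mono}.
In Section~\ref{sec:fixed} we conclude by Schauder's theorem~\cite[Theorem~11.1]{GT}:
{\em a continuous map of a nonempty, compact, convex subset of a Banach space into itself has
a fixed point.}

Several ingredients have been used before. The unknown $w$ is classical in the theory of
symmetric capillary surfaces~\cite{finn}, and Siegel~\cite{siegel} approximates those surfaces
by a similar iteration, in which a constant is adjusted at every step. The divergence form
of~\eqref{ode} and identity~\eqref{h'} below appear in~\cite[Section~2.3]{drugan}, where the
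support function is shown to be monotone along solutions of small initial height. Here the
point is that this monotonicity holds on a whole convex set of trial functions, without any
use of the equation. Finding eigenfunctions as fixed points of a normalized operator is an old
device, see~\cite{BK}. Fixed point constructions of other self--similar profiles can be found
in~\cite{KM}, for conical ends of shrinkers, and in~\cite{HQWW}, for a fluid model.

\medskip

Finally, we point out that our argument, like the one in~\cite{BHM}, proves existence only:
we make no claim about the uniqueness of the lens.

\section{Monotonicity of the support function}
\label{sec:mono}

We fix $c:=\sin\alpha\in(0,1)$ and we define
\[
\mK:=\Big\{w\in C^0([0,1]) \,:\, w\text{ is nondecreasing and $12$--Lipschitz},\ \
\frac{cx}{3}\leq w(x)\leq cx\ \ \forall x\in[0,1]\Big\}.
\]
This set is convex and closed, it contains the function $cx$, and it is compact in
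$C^0([0,1])$ by the Arzel\`a--Ascoli theorem. To every $w\in\mK$ we associate the continuous
functions
\begin{equation}\label{fhm}
f(x):=\int_x^1\frac{w(t)\,dt}{\sqrt{1-w^2(t)}}\,,\qquad
h:=xw+f\sqrt{1-w^2},\qquad
m(x):=\int_0^1t\,h(tx)\,dt.
\end{equation}
Thus~\eqref{wh} holds, $f$ is nonincreasing, $f(1)=0$, and
\begin{equation}\label{ends}
h(0)=f(0)\geq\int_0^1w(t)\,dt\geq\frac c6\,,\qquad h(1)=w(1)<1.
\end{equation}

\begin{lemma}\label{lemma:h}
For every $w\in\mK$, the function $h$ is nondecreasing on $[0,1]$.
\end{lemma}

\begin{proof}
Since $w$ is Lipschitz and $0\leq w\leq c<1$, the function $h$ is Lipschitz too, so it suffices
to show that $h'\geq0$ almost everywhere. As $f'\sqrt{1-w^2}=-w$, at every point where $w$ is
differentiable we have
\begin{equation}\label{h'}
h'=w'\Big(x-w\,\frac{f}{\sqrt{1-w^2}}\Big).
\end{equation}
Using the bound $w(t)\leq t$ twice, we find
\[
f(x)\leq\int_x^1\frac{t\,dt}{\sqrt{1-t^2}}=\sqrt{1-x^2}\leq\sqrt{1-w^2(x)}.
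\]
Since $w$ and $w'$ are nonnegative, \eqref{h'} gives $h'\geq w'\,(x-w)\geq0$.
\end{proof}

\begin{lemma}\label{lemma:m}
For every $w\in\mK$, one has
\begin{equation}\label{m bounds}
\frac{c}{12}\leq m(0)\leq m(x)\leq m(1)\leq3m(0)\qquad\forall x\in[0,1].
\end{equation}
Moreover, the function $xm(x)$ belongs to $C^1([0,1])$, and
\begin{equation}\label{xm}
(xm)'=h-m,\qquad 0<h-m<1.
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is nondecreasing because $h$ is. By~\eqref{ends} we have
$m(0)=f(0)/2\geq c/12$ and, since $t\,h(t)\leq w(t)+tf(0)$,
\[
m(1)=\int_0^1t\,h(t)\,dt\leq\int_0^1w(t)\,dt+\frac{f(0)}2\leq\frac32f(0)=3m(0).
\]
This proves~\eqref{m bounds}. Differentiating the identity $x^2m(x)=\int_0^xt\,h(t)\,dt$, we
get $(xm)'=h-m$ on $(0,1]$, and hence on $[0,1]$, because $xm$ and $h-m$ are continuous there.
Finally, Lemma~\ref{lemma:h} and~\eqref{ends} give $0<h<1$ and $0<m\leq h/2$, whence
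$0<h-m<1$.
\end{proof}

\section{Existence of the profile as a fixed point}
\label{sec:fixed}

For $w\in\mK$, with $m$ given by~\eqref{fhm}, we define
\begin{equation}\label{def T}
\mT w(x):=\lambda\,x\,m(x),\qquad\text{where}\quad\lambda=\lambda(w):=\frac{c}{m(1)}\,.
\end{equation}

\begin{lemma}\label{lemma:T}
The operator $\mT$ maps $\mK$ continuously into itself.
\end{lemma}

\begin{proof}
By~\eqref{m bounds} we have $1/3\leq m(x)/m(1)\leq1$, so that $cx/3\leq\mT w(x)\leq cx$, and
also $0<\lambda\leq12$. Then~\eqref{xm} gives $0<(\mT w)'<12$. Hence $\mT w\in\mK$.

Let $w_j\to w$ uniformly, with $w_j,w\in\mK$. The functions $s/\sqrt{1-s^2}$ and $\sqrt{1-s^2}$
are uniformly continuous on $[0,c]$, so the corresponding $f_j,h_j,m_j$ converge uniformly to
$f,h,m$. Since $m(1)>0$, it follows that $\mT w_j\to\mT w$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
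By Lemma~\ref{lemma:T} and Schauder's theorem, there is $w\in\mK$ with $w=\mT w=\lambda xm$.
In particular $w(1)=c$, so the function $f$ in~\eqref{fhm} satisfies $f(1)=0$ and
$f'(1)=-\tan\alpha$. By Lemma~\ref{lemma:m}, $w\in C^1([0,1])$ and
\begin{equation}\label{w'}
w'=\lambda(h-m)>0.
\end{equation}
Adding $w/x=\lambda m$ to this equality, we obtain~\eqref{ode}.

Since $w(0)=0$, we can extend $w$ to an odd $C^1$ function on $[-1,1]$. Formulas~\eqref{fhm}
then define even functions $f,h,m$, and~\eqref{w'} holds on $[-1,1]$. If $w$ is of class $C^k$,
then so are $f,h,m$ by~\eqref{fhm}, and therefore $w$ is of class $C^{k+1}$ by~\eqref{w'}.
Thus $w$ and $f$ are smooth on $[-1,1]$, and $f''=-w'(1-w^2)^{-3/2}<0$.
\end{proof}

\begin{remark}
The same proof produces a lens in $\R^{n+1}$ for every $n\geq1$, where~\eqref{ode} becomes
$w'+(n-1)w/x=\lambda h$. One takes $m(x)=\int_0^1t^{n-1}h(tx)\,dt$, so that $m(0)=f(0)/n$,
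$m(1)\leq f(0)+f(0)/n$ and $(xm)'=h-(n-1)m\in[h/n,h]$, and one replaces the constants $3$ and
$12$ by $n+1$ and $2n(n+1)$.
\end{remark}

\end{document}
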